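# The heat operator in the Kähler quantization of $T^*K$: a short proof by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florentino, Matias, Mourão and Nunes proved that the quantum connection for the natural family of Kähler structures on the cotangent bundle of a compact Lie group is a heat operator. We give a short, self-contained proof. It uses no heat kernel on a curved space, no Weyl group, and none of the formulas of Weyl, Harish-Chandra or Kirillov. A divergence computation gives the result up to an unknown potential $V$. Applied to the spin representation, the same computation gives $4V(2Y)=V(Y)+12|\rho|^2$, which forces $V$ to be constant.

## 1. The theorem

Let $K$ be a compact connected Lie group of dimension $n$, with Lie algebra $\mathfrak k$ and complexification $G$. Fix $\hbar>0$, an invariant inner product on $\mathfrak k$, and an orthonormal basis $X_1,\dots,X_n$. Roots are real linear forms on a Cartan subalgebra $\mathfrak t$, and $\rho=\frac12\sum_{\alpha>0}\alpha$. Put
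$$
\eta(Y)=\det\Big(\frac{\sin\operatorname{ad}Y}{\operatorname{ad}Y}\Big)^{1/2},
\qquad\text{so that}\qquad
\eta|_{\mathfrak t}=\prod_{\alpha>0}\frac{\sinh\alpha}{\alpha}.
$$
This function is smooth, positive, Ad-invariant and of at most exponential growth.

We recall the setting of [FMMN1], deriving the formulas we need. Identify $T^*K$ with $K\times\mathfrak k$. The canonical 1-form is $\theta=(Y,x^{-1}dx)$ and the Liouville measure is $dx\,dY$. For $s>0$, the complex structure $J_s$ is pulled back from $G$ by the diffeomorphism $\psi_s(x,Y)=xe^{isY}$. With $A=\operatorname{ad}Y$, the formula for the derivative of $\exp$ gives
$$
\psi_s^*(g^{-1}dg)=e^{-isA}\Big(x^{-1}dx+\frac{\cos sA-1}{A}\,dY+i\,\frac{\sin sA}{A}\,dY\Big).\tag{1}
$$

Let $\Omega_s$ be the wedge product of the $n$ components of (1). By definition, $|\Omega_s|^2$ is the density, relative to $dx\,dY$, of the volume form $\overline{\Omega}_s\wedge\Omega_s/\big((2i)^n(-1)^{n(n-1)/2}\big)$. Since $\det e^{-isA}=1$, we get
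$$|\Omega_s|^2=\det(\sin sA/A)=s^n\eta(sY)^2 .$$
In particular, $\eta^2\,dx\,dY$ is a left Haar measure on $G$ in the coordinates $g=xe^{iY}$. It is also right invariant, because $\det\operatorname{Ad}=1$ on $G$.

Pairing (1) with $Y$ shows that $\theta+\frac{is}{2}d|Y|^2$ has type $(1,0)$. Hence the polarized half-forms for the connection $d-\theta/(i\hbar)$ are
$$
(F\circ\psi_s)\,e^{-s|Y|^2/2\hbar}\sqrt{\Omega_s},\qquad F\text{ holomorphic on }G.
$$
The prequantum connection is defined to be $\partial_s$ in the unit frame $\sqrt{\Omega_s}/|\Omega_s|^{1/2}$. In that frame the half-form above is the function
$$
\Phi_sF(x,Y)=F(xe^{isY})\,w_s(Y),\qquad
w_s(Y)=s^{n/4}\,\eta(sY)^{1/2}\,e^{-s|Y|^2/2\hbar}.
$$
The quantum space $\mathcal H_s$ is the closed subspace of $L^2=L^2(K\times\mathfrak k)$ formed by the square-integrable $\Phi_sF$. If $P_s$ is the orthogonal projection onto it, the *quantum connection* is $\delta^Q=P_s\partial_s$.

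Let $\Delta=\sum X_a^2$. On holomorphic functions, the operator $\Delta_{\mathbb C}=\sum\big(X_a^2-(JX_a)^2\big)$ equals $2\Delta$. Set
$$\Lambda=\tfrac\hbar2\big(|\rho|^2-\Delta\big).$$

> **Theorem.** Let $F$ be holomorphic on $G$, with $\Phi_sF\in L^2$ for all $s$ in an open interval $I\subset(0,\infty)$. Then $s\mapsto\Phi_sF$ is a smooth curve in $L^2$ on $I$, and
> $$\delta^Q(\Phi_sF)=\Phi_s\Lambda F=\Phi_s\Big[\frac\hbar2\Big(-\frac12\Delta_{\mathbb C}+|\rho|^2\Big)F\Big].$$

For $I=(0,\infty)$ this is the main theorem, Theorem 1, of [FMMN1]. There the section is also assumed to lie in the domain of the Laplacian. Here $\Phi_s\Delta F\in L^2$ is part of the conclusion. Section 5 deduces the other two theorems of that paper.

## 2. Earlier proofs, and what is new

The original proof integrates by parts three times. It then uses the fact that $t^{-n/2}e^{-t|\rho|^2-|Y|^2/t}/\eta(Y)$ solves the heat equation on $G/K$, which is Gangolli's heat kernel formula [G], as used by Hall [H2]. It also needs a density lemma from [H1]. The sequel [FMMN2] recovers the parallel transport from the Blattner–Kostant–Sternberg pairing, again using heat kernels.

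The simplest earlier route I know is to compute the norms of matrix entries by character theory, as Huebschmann and Lempert–Szőke do. The theorem follows from those norms by Schur's lemma and the compatibility of $\delta^Q$ with the metric. The routes differ in what they import for the central step.

| Proof | Imported for the central step |
|---|---|
| [FMMN1], [FMMN2] | The explicit heat kernel of $G/K$ |
| Huebschmann [Hu, Lemma 3.3] | Kirillov's character formula |
| Lempert–Szőke [LS, §11.3] | Weyl's integration, character and denominator formulas, and harmonicity of $\prod_{\alpha>0}\alpha$ |
| This paper | The Casimir eigenvalue on a highest weight vector |

Our central step is the Proposition of §3. That identity is classical: it follows from Kirillov's formula, or from the radial parts of the two Laplacians together with Weyl's denominator formula.

**What is new, to my knowledge, is its proof by doubling, and the resulting elementary proof of the Theorem.** The argument never reduces an integral or a differential operator to the maximal torus, and never computes $\Delta_0\eta$ by differentiation. The imported theorems above, together with their proofs, are replaced by two short lemmas.

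The Schur reduction in §4 is standard [H1, Hu, LS]. The facts about the spin representation go back to Kostant (see [Ko]) and are reproved here. A doubling idea appears in a different form in the knot-theoretic proof of the Duflo isomorphism [BLT].

Beyond basic Lie theory and Schur's lemma, we use two textbook facts.

* **Peter–Weyl.** Matrix entries of irreducible representations span a dense subspace of $L^2(K)$.
* **Casimir eigenvalue** [Kn, Prop. 5.28]. On a vector of weight $\mu$ killed by the positive root vectors, $-\sum X_a^2$ acts as $(\mu,\mu+2\rho)$.

## 3. The doubling argument

Let $R$ be a finite-dimensional unitary representation of $K$ with scalar Casimir operator: $\sum R(X_a)^2=-c_R$. The same letter denotes its derivative and its holomorphic extension to $G$. Put
$$\chi_R(Y)=\operatorname{tr}R(e^{2iY})>0 .$$
Write $\nabla$, $\operatorname{div}$ and $\Delta_0$ for the Euclidean operators on $\mathfrak k$.

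> **Proposition.** $\ \Delta_0(\eta\chi_R)=4(c_R+|\rho|^2)\,\eta\chi_R$.

We first prove this up to the smooth function $V=\Delta_0\eta/\eta$, which does not depend on $R$.

**Lemma 1.** $\ \Delta_0(\eta\chi_R)=(4c_R+V)\,\eta\chi_R$.

*Proof.* Write $\chi=\chi_R$. On $G$, let $f(g)=\operatorname{tr}\big(R(g)^*R(g)\big)$, and let $D_a$ be the left-invariant real vector field generated by $iX_a$. By cyclicity of the trace,
$$f(xe^{iY}e^{itX_a})=\operatorname{tr}R(e^{2iY}e^{2itX_a}).$$
Since $d(\operatorname{tr}e^M)=\operatorname{tr}(e^MdM)$, at the point $xe^{iY}$ this gives
$$D_af=\partial_a\chi,\qquad \sum_aD_a^2f=4c_R\,\chi .$$

Ad-invariance of $\chi$ implies $[Y,\nabla\chi(Y)]=0$, so
$$xe^{iY}e^{it\nabla\chi(Y)}=xe^{i(Y+t\nabla\chi(Y))}.$$
Thus the vector field $\sum(D_af)D_a$ is $(0,\nabla\chi)$ in the coordinates $(x,Y)$. Compute its divergence with respect to the Haar measure $\eta^2dx\,dY$ in both descriptions. Each $D_a$ preserves that measure, so
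$$4c_R\,\chi=\eta^{-2}\operatorname{div}(\eta^2\nabla\chi)=\eta^{-1}\Delta_0(\eta\chi)-V\chi.\qquad\square$$

Lemma 1 is an identity on $\mathfrak k$, so it applies equally to representations of finite covers of $K$.

**Lemma 2.** Some connected cover of $K$ of degree at most two has a unitary representation $S$ with scalar Casimir operator, such that
$$c_S=3|\rho|^2,\qquad \eta(Y)\chi_S(Y)=2^n\eta(2Y).$$

*Proof.* Let $\mathrm{Cl}$ be the complex Clifford algebra of $\mathfrak k$, with $v^2=-|v|^2$, and write $e_j$ for $X_j$ viewed in $\mathrm{Cl}$. On a cover of degree at most two, $\operatorname{Ad}$ lifts to $\operatorname{Spin}(\mathfrak k)\subset\mathrm{Cl}$. Let $S$ be this lift, acting unitarily on $\mathrm{Cl}$ by left multiplication. In any orthonormal basis,
$$S(Y)=\tfrac12\sum_{j<k}(Y,[X_j,X_k])\,e_je_k .$$

*The Casimir operator is scalar.* Expand $\sum_aS(X_a)^2$. The square of a monomial $e_je_k$ is a scalar. Two monomials sharing exactly one index anticommute, so their products cancel. For $j<k<l<p$, the coefficient of $e_je_ke_le_p$ is
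$$
\tfrac12\Big\{([X_j,X_k],[X_l,X_p])-([X_j,X_l],[X_k,X_p])+([X_j,X_p],[X_k,X_l])\Big\}.
$$
It vanishes by invariance of the inner product and the Jacobi identity.

*The character.* By Ad-invariance we may take $Y\in\mathfrak t$. Choose orthonormal bases $u_\alpha,v_\alpha$ of the real root planes, with $[Y,u_\alpha]=\alpha(Y)v_\alpha$. Then $S(Y)=\frac12\sum_{\alpha>0}\alpha(Y)u_\alpha v_\alpha$. The elements $iu_\alpha v_\alpha$ commute and have square $1$. Hence
$$e^{2iS(Y)}=\prod_{\alpha>0}\big(\cosh\alpha(Y)+iu_\alpha v_\alpha\sinh\alpha(Y)\big).$$
Left multiplication by a nonconstant monomial has trace zero, so
$$\chi_S(Y)=2^n\prod_{\alpha>0}\cosh\alpha(Y).$$
Now $\sinh a\cosh a=\frac12\sinh 2a$ gives $\eta(Y)\chi_S(Y)=2^n\eta(2Y)$.

*The eigenvalue.* The character shows that the weights of $S$ are the sums $\frac12\sum_{\alpha>0}\pm\alpha$. So $\rho$ is a weight, and no $\rho+\alpha$ with $\alpha>0$ is one. Therefore $c_S=(\rho,\rho+2\rho)=3|\rho|^2$. $\square$

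*Proof of the Proposition.* Apply Lemma 1 to $S$. Since $\Delta_0[\eta(2Y)]=4V(2Y)\,\eta(2Y)$, we obtain
$$4V(2Y)=12|\rho|^2+V(Y).$$
So $W=V-4|\rho|^2$ satisfies $W(Y)=4^{-k}W(2^{-k}Y)$ for every $k\geq1$. As $W$ is continuous at $0$, letting $k\to\infty$ gives $W=0$. Substitute $V=4|\rho|^2$ in Lemma 1. $\square$

## 4. Proof of the Theorem

Inner products are antilinear in the first variable, and $\langle\cdot,\cdot\rangle_K$ is that of $L^2(K)$.

**Step 1. The derivative exists.** The formula for $\Phi_sF$ continues holomorphically, pointwise, to $z=s+i\tau$ with $s>0$, because $\eta(zY)$ has no zeros there. From $\sinh(za)/(za)=\frac12\int_{-1}^1e^{tza}dt$ we get $|\eta(zY)|\le\eta(sY)$. Also $xe^{izY}=(xe^{-\tau Y})e^{isY}$, and $dx$ is right invariant. Hence
$$\|\Phi_zF\|\le(|z|/s)^{n/4}\,\|\Phi_sF\|.\tag{2}$$
Moreover,
$$s^{n/2}\|\Phi_sF\|^2=\int|F(xe^{iY})|^2\,\eta(Y)\,e^{-|Y|^2/s\hbar}\,dx\,dY$$
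is nondecreasing in $s$. So $\Phi_zF$ is locally bounded in $L^2$ for $\operatorname{Re}z\in I$. By Cauchy's estimates its pointwise Taylor series converge in $L^2$, and the curve is smooth.

**Step 2. Pairing with a matrix entry.** Let $R$ be irreducible and put $F_R=\int_KF(x)R(x)^*dx$. Then
$$\int_KF(xg)\,R(x)^*\,dx=R(g)F_R .$$
This holds for $g\in K$ by invariance of $dx$, and hence for all $g\in G$ by holomorphy. Since $R(xe^{isY})^*=R(e^{isY})R(x)^*$, it follows that
$$\int(\Phi_sR)^*\,\Phi_rF\;dx\,dY=\Big(\int_{\mathfrak k}w_rw_s\,R(e^{i(r+s)Y})\,dY\Big)F_R .$$
The entries of $\Phi_sR$ have Gaussian decay, so Fubini's theorem applies whenever $\Phi_rF\in L^2$.

The matrix in parentheses commutes with $R(K)$, so it is a scalar $m(r,s)$. Thus, for every entry $E$ of $R$ and every holomorphic $F$ with $\Phi_rF\in L^2$,
$$
\langle\Phi_sE,\Phi_rF\rangle=m(r,s)\,\langle E,F\rangle_K,\qquad
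m(r,s)=\frac1{\dim R}\int_{\mathfrak k}w_rw_s\,\chi_R\big(\tfrac{r+s}2Y\big)\,dY.\tag{3}
$$
The function $m$ is positive and symmetric. It is $C^1$ by dominated convergence, since $\partial_s\log w_s=O(1+|Y|^2)$ locally uniformly in $s$.

**Step 3. The derivative of $m$.** Let $\gamma_s=s^{-n/2}e^{-|Y|^2/s\hbar}$, so that $\partial_s\gamma_s=\frac\hbar4\Delta_0\gamma_s$. Rescaling $Y$ gives
$$m(s,s)=\frac1{\dim R}\int_{\mathfrak k}\eta\chi_R\,\gamma_s\,dY .$$
By the symmetry of $m$, Green's formula and the Proposition,
$$
\partial_rm(r,s)\big|_{r=s}=\frac12\frac{d}{ds}m(s,s)
=\frac{\hbar}{8\dim R}\int_{\mathfrak k}\Delta_0(\eta\chi_R)\,\gamma_s\,dY
=\lambda_R\,m(s,s),\tag{4}
$$
where $\lambda_R=\frac\hbar2(c_R+|\rho|^2)$. Green's formula is justified by cutting off $\gamma_s$, because $\eta\chi_R$ and its Laplacian grow at most exponentially.

**Step 4. Conclusion.** Fix $s\in I$ and write $P_s\partial_s\Phi_sF=\Phi_sH$ with $H$ holomorphic. Since $\Phi_sE\in\mathcal H_s$, equations (3) and (4) give
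$$m(s,s)\langle E,H\rangle_K=\langle\Phi_sE,\partial_s\Phi_sF\rangle=\lambda_R\,m(s,s)\,\langle E,F\rangle_K .$$
Now $\Lambda E=\lambda_RE$, and $\Lambda$ is symmetric on $C^\infty(K)$. So $\langle E,H\rangle_K=\langle E,\Lambda F\rangle_K$ for every matrix entry $E$. By Peter–Weyl, $H=\Lambda F$ on $K$, and therefore on $G$. $\blacksquare$

## 5. The coherent state transform

The same formulas give the remaining results of [FMMN1], without assuming Hall's unitarity theorem. Let $C_tf$ denote the holomorphic extension of $e^{t\Delta/2}f$ to $G$, and put $a_s=(\pi\hbar)^{n/2}e^{s\hbar|\rho|^2}$.

> **Corollary.**
>
> (a) The map $U_s=a_s^{-1/2}\Phi_sC_{s\hbar}$ is unitary from $L^2(K)$ onto $\mathcal H_s$. Both $U_s$ and $P_s$ are smooth in operator norm.
>
> (b) $\delta^Q(U_sf_s)=U_s\,\partial_sf_s$ for every differentiable curve $f_s$ in $L^2(K)$.
>
> (c) Let $F_s(g)$ be smooth in $(s,g)$ and holomorphic in $g$, with $\Phi_sF_s\in L^2$. Then $a_s^{-1/2}\Phi_sF_s$ is horizontal if and only if $\partial_sF_s=\frac\hbar4\Delta_{\mathbb C}F_s$.
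>
> (d) If $\Phi_sF$ and $\Phi_s\Delta F$ lie in $L^2$ for a single $s$, then the formula of the Theorem holds at that $s$, with the derivative taken from the left.

Part (b) says that $a_s^{-1/2}\Phi_s$ intertwines Hall's connection, whose horizontal sections are the $C_{s\hbar}f$, with $\delta^Q$. Together with (a), this is Theorem 4 of [FMMN1]. Part (c) is its Theorem 2.

*Proof.* (a) As $s\to0$, we have $m(s,s)\to(\pi\hbar)^{n/2}$. So (4) gives $m(s,s)=(\pi\hbar)^{n/2}e^{2s\lambda_R}$. On the span $\mathcal B$ of the matrix entries, define
$$U_z=(\pi\hbar)^{-n/4}\,\Phi_z\,e^{-z\Lambda},\qquad\operatorname{Re}z>0 .$$
By (3), $U_s$ is an isometry. Its range is dense in $\mathcal H_s$: if $\Phi_sF$ is orthogonal to it, then (3) and Peter–Weyl give $F=0$. So $U_s$ extends to a unitary map.

Convergence in $\mathcal H_s$ implies locally uniform convergence of the underlying holomorphic functions. By continuity from $\mathcal B$, therefore,
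$$\Phi_sF=U_sf\quad\Longleftrightarrow\quad F|_K=(\pi\hbar)^{-n/4}e^{-s\Lambda}f.\tag{5}$$
This identifies $U_s$ with $a_s^{-1/2}\Phi_sC_{s\hbar}$.

By (2) and the unitarity of $e^{-i\tau\Lambda}$, we have $\|U_z\|\le(|z|/s)^{n/4}$. A locally bounded family of operators that is holomorphic on a dense set of vectors is holomorphic in norm. Hence $U_s$ and $P_s=U_sU_s^*$ are smooth.

(b) The Theorem gives $P_sU_s'=0$ on $\mathcal B$, and hence everywhere. Apply the product rule.

(c) Write the section as $U_sf_s$. By (5), $\langle E,f_s\rangle_K=e^{s\hbar c_R/2}\langle E,F_s\rangle_K$ for each entry $E$ of each irreducible $R$. So $f_s$ is constant exactly when $\partial_sF_s=\frac\hbar2\Delta F_s$. Now use (b).

(d) Write $\Phi_sF=U_sf$ and $\Phi_s\Lambda F=U_sh$. By (5), $\langle E,h\rangle_K=\lambda_R\langle E,f\rangle_K$ for every entry $E$. So $f$ lies in the domain of the nonnegative self-adjoint operator $\Lambda$ on $L^2(K)$, and $\Lambda f=h$.

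For $0<r\le s$, (5) gives $\Phi_rF=U_re^{-(s-r)\Lambda}f$. Its left derivative at $r=s$ is $U_s'f+U_sh$, and $P_s$ maps this to $U_sh=\Phi_s\Lambda F$. $\square$
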